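\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[totalwidth=410pt, totalheight=620pt]{geometry}
\newcommand{\g}{\mathbf{g}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\hot}{\,\widehat{\otimes}\,}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Proof}{\noindent\mbox{\bf Proof: }}
\newcommand{\qed}{\mbox{}\hfill$\square$\par\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
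\newtheorem{Lemma}[Theorem]{Lemma}
\begin{document}
\title{Integrating infinite-dimensional Lie algebras\\ by polynomial monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Fix a field $\F$ of characteristic zero and a Lie algebra $\g$ of countably infinite dimension over $\F$, with center $\z$. Suppose that no non-zero element of $\g/\z$ has a centralizer of finite codimension. We prove Lie's third theorem for $\g$ in algebraic geometry: There is an affine ind-monoid $M$, isomorphic as an ind-variety to the affine space $\mathbb{A}^\infty$, with $Lie(M)\cong\g$. No representations and no locally finite elements of $\g$ are needed.

The theorem applies to every simple Lie algebra of countably infinite dimension and to all its central extensions, and to the infinite-dimensional generalized Kac-Moody algebras of finite indecomposable matrices. In particular it integrates the Witt and Virasoro algebras, which are not Lie algebras of affine ind-groups. An example shows that the hypothesis cannot be omitted.
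\end{abstract}

\section*{Introduction}

Every Lie algebra of characteristic zero has a formal group, given by the Baker-Campbell-Hausdorff series. To integrate the Lie algebra means to find a global object with this formal group. In infinite dimensions a group often does not exist. Compare \cite{Ne} and \cite{GN} for the analytic theory. In algebraic geometry the natural candidates are the ind-groups of I.~R.~Shafarevich, \cite{Sh}, \cite{Ku}, \cite{FK}. They include the Kac-Moody groups and the automorphism groups of affine varieties. But already the Witt algebra $\F[t,t^{-1}]\frac{d}{dt}$ has too few automorphisms to be the Lie algebra of such a group.

C.~Mokler called in \cite{M1} for a general theory of integration within algebraic geometry, and proposed to admit monoids. From a category of $\g$-modules and a category of duals he reconstructs a monoid $M$ with a coordinate ring. He proves $\g\subseteq Lie(M)$ if $\g$ is generated by integrable locally finite elements. This condition is close to the one under which V.~Kac constructs groups in \cite{K1}. Examples are worked out in \cite{M2}. For generalized Kac-Moody algebras the introduction of \cite{M1} refers to functional analysis instead. Monoids also occur there: The semigroup of annuli of Yu.~Neretin and G.~Segal exponentiates a cone in a completion of the Witt algebra, see \cite{HT}.

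Some Lie algebras are integrated by a monoid of the simplest possible kind, namely by a polynomial multiplication on a linear space. For an associative algebra one can take $x+y+xy$, for a locally nilpotent Lie algebra the Baker-Campbell-Hausdorff series, and for the vector fields on $\mathbb{A}^n$ the composition of polynomial maps. Each of these formulas comes from some additional structure. In finite dimensions polynomial multiplications are rare. Compare \cite{AAZ} for their classification on $\mathbb{A}^3$, and Remark \ref{finite} below.\vspace*{1ex}

In this paper we show that in infinite dimensions they exist in great generality:
\begin{quote}\it
Let $\g$ be a Lie algebra of countable dimension with center $\z$. If $\ad x$ has infinite rank on $\g/\z$ for every non-zero $x\in\g/\z$, then $\g$ is the Lie algebra of a polynomial monoid.
\end{quote}
In particular this holds for every simple Lie algebra of countably infinite dimension. Countability is necessary, since the tangent spaces of an ind-variety have countable dimension. In comparison with \cite{M1}, no element has to act locally finitely, the multiplication is a morphism in both variables together, the monoid is an affine space, and its Lie algebra is exactly $\g$. On the other hand our monoid depends on choices. It is not obtained by a Tannaka reconstruction, and we do not claim that it acts on prescribed $\g$-modules. As far as we know, the result is new already for the Witt algebra.\vspace*{1ex}

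In Section \ref{Int} we prove the theorem. We build $M$ as a union of finite-dimensional spaces $X_n$ with $X_iX_j\subseteq X_{i+j}$, together with a formal homomorphism to the formal group of $\g$. At each step we glue the products which are not yet defined to an affine variety $Z$. After a small perturbation of the formal homomorphism, the formal neighborhood of the unit in $Z$ maps into the formal group by an embedding outside the unit. Its image then differs from $Z$ only by a modification of finite length, so it is algebraic. We embed it into the next space $X_{n+1}$. For $\z=0$ the result is free as an abstract monoid, and all relations of $\g$ are stored in the way its cells are attached. Central extensions are treated by a cohomological argument.

The perturbation argument follows the pattern of J.-C.~Tougeron's theorem that finite determinacy holds in general, \cite{To}, see also \cite{Ma}. The estimates of codimension which it needs are derived from E.~Zelmanov's theorem on Engel Lie algebras, \cite{Ze}. The modification of $Z$ is a pinching in the sense of \cite{Fe}. That the points of an ind-group do not determine its Lie algebra is known from an example of Yu.~Berest and G.~Wilson, which is discussed in \cite{FK}.\vspace*{1ex}

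In Section \ref{Ex} we verify the hypothesis for large classes of Lie algebras. We also show that groups do not suffice, and that the hypothesis cannot be omitted.

\tableofcontents

\section{Preliminaries}\label{Pre}

Throughout, $\F$ is a field of characteristic zero. We denote by $\Omega$ the algebraic closure of $\F((t))$. It is the union of the fields $\F'((t^{1/e}))$, where $\F'/\F$ is finite and $e\geq 1$. It contains the algebraic closure $\overline{\F}$ of $\F$.

\subsection*{Polynomial monoids}
A map of linear spaces is {\it polynomial} if it maps every finite-dimensional subspace polynomially into a finite-dimensional subspace. For spaces of countable dimension these are the morphisms of ind-varieties. A {\it polynomial monoid} is a linear space $M$ of countable dimension with an associative polynomial multiplication $M\times M\to M$ whose unit is $0$. Then
\[ xy=x+y+\beta(x,y)+\mbox{terms of degree}\geq 3, \]
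where $\beta$ is bilinear. The Lie algebra $Lie(M)$ is the tangent space $T_0M=M$ with the bracket $\beta(x,y)-\beta(y,x)$.

\subsection*{The formal group of a Lie algebra}
Let $R$ be a complete local Noetherian $\F$-algebra with maximal ideal $\m$ and residue field $\F$. For a linear space $V$ set $V\hot R:=\varprojlim V\otimes R/\m^r$. In a base $(v_\al)$ of $V$ its elements are the sums $\sum v_\al f_\al$ such that for every $r$ almost all $f_\al$ lie in $\m^r$. We call the $f_\al$ the {\it components}. For an ideal $\mathfrak a$ we write $V\hot\mathfrak a$ for the elements with components in $\mathfrak a$.

Let $\g$ be a Lie algebra and $U:=U(\g)$. By the Baker-Campbell-Hausdorff formula
\[ G(R):=\exp(\g\hot\m)\subseteq U\hot R \]
is a group. For $\mathfrak a\subseteq\m$ the kernel of $G(R)\to G(R/\mathfrak a)$ is $\exp(\g\hot\mathfrak a)$.

Closed subspaces of finite $R$-modules are linearly compact. We will use that a continuous linear surjection of linearly compact spaces has a continuous linear section.

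\subsection*{Distributions}
Let $B$ be a finitely generated commutative $\F$-algebra and $N$ a finite $B$-module. Let $N^\circ$ be the space of $\Omega$-linear forms on $N\otimes\Omega$ which are annihilated by an ideal of finite codimension of $B\otimes\Omega$. By the Artin-Rees lemma $N\mapsto N^\circ$ is exact. The space $N^\circ$ is a direct sum over the $\Omega$-valued points of $\Spec B$, and the non-zero summands belong to the points of the support of $N$. It is unchanged under restriction of scalars along a finite homomorphism.

For $X=\Spec B$ we get the coalgebra of {\it distributions}
\[ D(X):=B^\circ=\bigoplus_{x\in X(\Omega)}D_x(X), \]
and $D(X\times X')=D(X)\otimes D(X')$. We identify a point with its evaluation map. An element $\nu\in D_x(X)$ has {\it order} $\leq j$ if it vanishes on the $(j+1)$-th power of the ideal of $x$. If $\nu$ has order $j\geq1$, then
\begin{equation}\label{order}
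 \Delta\nu-\nu\otimes x-x\otimes\nu \quad\mbox{involves only elements of $D_x(X)$ of order $<j$}.
\end{equation}
The elements for which this difference vanishes are the tangent vectors at $x$.

Let $X$ have a base point $0\in X(\F)$, with completed local ring $R$. Set $D'(X):=\bigoplus_{x\neq0}D_x(X)$. Call $x\in X(\Omega)$ {\it small} if all functions of $B$ which vanish at $0$ take values of positive $t$-order at $x$. If a finite morphism has only the base point over the base point, then it has only small points over small points. This holds because the valuation ring of $\Omega$ is integrally closed. A distribution $\nu$ at a small point extends by continuity to $R$, and to a map
\[ U\hot R\;\longrightarrow\;\widehat U:=\bigcup_{\F',\,e}\,(U\otimes\F')((t^{1/e})). \]
This extension is compatible with morphisms and with products of varieties. If $\Delta\nu=\sum\nu'\otimes\nu''$, then $\nu(\Phi\Psi)=\sum\nu'(\Phi)\nu''(\Psi)$.

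\subsection*{Heights of power series}
Let $V$ be a linear space over a field $K$, let $u$ be a finite set of variables, and let $H\in V[[u]]$. The {\it height} $\hgt H$ is the height of the ideal of $K[[u]]$ generated by the series $\la(H)$, $\la\in V^*$. The unit ideal has height $\infty$. Any point separating set of forms $\la$ gives the same ideal, as one sees modulo the powers of $(u)$. The height is unchanged if we extend $K$ or add variables. Furthermore:
\begin{itemize}
\item[(H1)] Substituting power series without constant term for the variables does not increase the height.
\item[(H2)] $\hgt(H+H')\leq\hgt H+\hgt H'$.
\item[(H3)] Applying a linear map to the coefficients does not increase the height. If $V$ is an algebra, neither does multiplication by an element of $V[[u]]$.
\item[(H4)] The lowest non-zero homogeneous part of $H$ has height $\leq\hgt H$.
\item[(H5)] Let $\tau=t^{1/e}$. If $H\in\widehat U[[u]]$ has coefficients in $(U\otimes\F')[[\tau]]$, then its height over $\Omega$ is at least the height of $H|_{\tau=0}$.
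\end{itemize}
Here (H1) is Krull's height theorem applied to the graph of the substitution. (H2) follows from (H1) by writing $H$ and $H'$ in separate variables and restricting to the diagonal. In (H3) the ideal can only become smaller. (H4) holds because an ideal and its ideal of initial forms have the same height. For (H5) apply (H1) in $\F'[[\tau,u]]$, and note that the flat map $\F'[[\tau,u]]\to\Omega[[u]]$ does not lower heights.

\section{The integration}\label{Int}

\subsection{The integration theorem}
The {\it FC-center} of a Lie algebra $\g$ is the ideal
\[ FC(\g):=\{\,x\in\g\mid \dim\,[\g,x]<\infty\,\}. \]

\begin{Theorem}\label{main}
Let $\g$ be a Lie algebra of countable dimension over $\F$ with center $\z$. If $FC(\g/\z)=0$, then there exists a polynomial monoid $M$ over $\F$ with $Lie(M)\cong\g$.
\end{Theorem}

\begin{Remark}
The proof gives a formal change of coordinates which turns the Baker-Campbell-Hausdorff law of $\g$ into a polynomial law. If $\z=0$, the monoid which we construct has no invertible element other than its unit.
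\end{Remark}

An abelian Lie algebra is integrated by its addition. {\bf Assumption:} Up to the end of Subsection \ref{constr} we suppose that $\g\neq0$ has countable dimension and $FC(\g)=0$. Then $\g$ is infinite-dimensional. The center is added in Subsection \ref{central}.

\subsection{Equations of unbounded height}
Set $\overline\g:=\g\otimes\overline\F$. The ideal $FC(\overline\g)$ is stable under the Galois group. Hence it is defined over $\F$, and therefore zero.

An {\it expression} is a formal sum $H=\sum_{d\geq0}H_d$ of homogeneous polynomial maps $H_d:\overline\g^{\,q}\to U(\overline\g)$ of degree $d$. If we restrict the $q$ variables to a finite-dimensional subspace $E\subseteq\overline\g$, we get a power series $H|_E$. By (H1) its height does not decrease when $E$ grows. We call $H$ {\it negligible} if these heights have a finite bound.

By (H1)--(H3), negligible expressions remain negligible under linear combinations, under multiplication by arbitrary expressions, and under substitution of Lie polynomials for the variables. By (H4), (H2) and induction on $d$, all parts $H_d$ of a negligible expression are negligible. By rescaling the variables separately, so are all its multihomogeneous parts.

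We use Zelmanov's theorem \cite{Ze}: {\it A Lie algebra over a field of characteristic zero which satisfies an identity $(\ad x)^d=0$ is nilpotent.}

\begin{Lemma}\label{engel}
Let $\zeta$ be a non-zero element of $\overline\g$, or a variable different from $x$. Then $(\ad x)^d\zeta$ is not negligible for any $d\geq0$.
\end{Lemma}

\Proof (a) We first show by induction on $k$ that $(\ad x_1)\cdots(\ad x_k)\zeta$ is not negligible. Its height on $E$ is the codimension of its zero set. The case $k=0$ is clear.

Let a bound $\gamma$ be given. Choose $E$ on which the zero set of $(\ad x_2)\cdots(\ad x_k)\zeta$ has codimension $\geq\gamma$. The values of this map lie in a finite-dimensional space $E'$. For a finite-dimensional $E_1\subseteq\overline\g$ the condition $\dim\,[E_1,\zeta']<\gamma$ on $\zeta'$ defines a closed subset of $\PP(E')$. These sets decrease as $E_1$ grows. Their intersection is empty because $FC(\overline\g)=0$, so one of them is empty. If $x_1$ runs through this $E_1$ and the other variables run through $E$, the zero set of $(\ad x_1)\cdots(\ad x_k)\zeta$ has codimension $\geq\gamma$. By (H1) the height on $E+E_1$ is $\geq\gamma$.

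(b) Let $T$ be the set of elements $a$ of the free associative algebra $\overline\F\langle x_1,x_2,\ldots\rangle$ for which $a(\ad x_1,\ad x_2,\ldots)\zeta$ is negligible. It is a left ideal, stable under substitution of Lie polynomials. Let $a\in T$. Substitute $x_i+s[x_j,x_i]$ for every $x_i$, where $s\in\overline\F$. The coefficient of $s$ is $x_ja-ax_j$, and it lies in $T$. Hence $T$ is a two-sided ideal.

Let $R$ be the quotient algebra, and $\mathbf l\subseteq R$ the Lie algebra generated by the $x_i$. Suppose that $(\ad x)^d\zeta$ is negligible. Then $l^d=0$ for all $l\in\mathbf l$. The matrices $\left(\begin{smallmatrix}l&r\\0&0\end{smallmatrix}\right)$ with $l\in\mathbf l$, $r\in R$ form a Lie algebra. Their $(d+1)$-th powers vanish, so this Lie algebra satisfies $(\ad x)^{2d+1}=0$. By Zelmanov's theorem it is nilpotent. Taking commutators with $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ we get $x_1\cdots x_k\in T$ for some $k$. This contradicts (a).
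\qed

\begin{Proposition}\label{words}
For a word $w=j_1\cdots j_p$ in the symbols $1,\ldots,q$ set $g_i:=e^{x_{j_1}}\cdots e^{x_{j_i}}$, $0\leq i\leq p$, and $w(e^x):=g_p$. The following expressions are not negligible:
\begin{itemize}
\item[(a)] $w(e^x)-w'(e^x)$, where $w'$ is a word different from $w$;
\item[(b)] $\sum_{i=0}^p g_i\,\xi_i\,g_i^{-1}$, where the $\xi_i\in\overline\g$ are not all zero;
\item[(c)] $\sum_{i=0}^p\la_i\,g_i\,\eta\,g_i^{-1}$, where $\eta$ is a further variable and the $\la_i\in\overline\F$ are not all zero.
\end{itemize}
\end{Proposition}

\Proof To (b) and (c): Set all $x_j$ equal to $x$. The part of degree $d$ in $x$ is
\[ \tfrac1{d!}(\ad x)^d\Big(\sum_i i^d\xi_i\Big)\qquad\mbox{resp.}\qquad \tfrac1{d!}\Big(\sum_i i^d\la_i\Big)(\ad x)^d\eta, \]
where $0^0=1$. By Vandermonde's determinant the sum is non-zero for some $d$. Apply Lemma \ref{engel}.

To (a): If the lengths $p$ and $p'$ of the words differ, set all $x_j$ equal to $x$. The linear part is $(p-p')x$, which is not negligible. Now let $p=p'$. Choose a symbol $j$ whose sets of positions in $w$ and $w'$ differ. Set $x_j=x+\eta$, and set the other variables equal to $x$. After multiplication by $e^{-px}$ on the right, the part linear in $\eta$ is $f(\ad x)\eta$, where
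\[ f(s)=\frac{e^s-1}{s}\,\sum_{i=1}^p\la_ie^{(i-1)s} \]
and the $\la_i\in\{0,\pm1\}$ are not all zero. Since $f\neq0$, Lemma \ref{engel} applies again.
\qed

\subsection{Free stages and their varieties of products}
A {\it stage} of length $n\geq1$ is a chain $0=X_0\subseteq X_1\subseteq\cdots\subseteq X_n$ of finite-dimensional linear spaces with polynomial multiplications $X_i\times X_j\to X_{i+j}$, $i+j\leq n$. We require that these are compatible with the inclusions, have the unit $0$, and are associative on $X_i\times X_j\times X_l$ for $i+j+l\leq n$. The ideal of the origin in $\F[X_m]$ or $\F[[X_m]]$ is denoted by $\m$.

For $2\leq m\leq n+1$ set
\[ P_m:=X_{m-1}\;\sqcup\bigsqcup_{0<i<m}X_i\times X_{m-i}. \]
Let $B_m$ be the algebra of the functions $(f_0,f_1,\ldots,f_{m-1})\in\F[P_m]$ which satisfy:
\begin{itemize}
\item[(R1)] $f_{i+j}(xy,z)=f_i(x,yz)$ on $X_i\times X_j\times X_l$, for $i,j,l\geq1$ with $i+j+l=m$.
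\item[(R2)] $f_i(x,y)=f_0(xy)$ on $X_{i-1}\times X_{m-i}$ and on $X_i\times X_{m-i-1}$, for $0<i<m$.
\end{itemize}
If $Q_m$ denotes the disjoint union of the spaces on which these conditions are imposed, we have an exact sequence of $B_m$-modules
\begin{equation}\label{equalizer}
 0\to B_m\to\F[P_m]\to\F[Q_m].
\end{equation}
We call $Z_m:=\Spec B_m$ the {\it variety of products}. By (R2) the origins of all components of $P_m$ have the same image $0\in Z_m$. Let $\n_m$ be its ideal.

For $2\leq m\leq n$ the multiplication gives a homomorphism $\F[X_m]\to B_m$. Let $I_m$ be its kernel, and $Y_m\subseteq X_m$ the subvariety defined by $I_m$. It contains $X_{m-1}$. Set $Y_1:=\{0\}$ and $I_1:=\m$.

\begin{Definition}
The stage is called free if for $2\leq m\leq n$ the image of $\F[X_m]\to B_m$ contains a power of $\n_m$.
\end{Definition}

\begin{Proposition}\label{fin}
Let a free stage of length $n$ be given, and let $2\leq m\leq n+1$. Then $B_m$ is finitely generated, the morphism $P_m\to Z_m$ is finite, and only the origins lie over $0$.
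\end{Proposition}

\Proof Call $h\in\F[X_m]$ additive if $h(xy)=h(x)+h(y)$ on $X_i\times X_j$ for all $i+j\leq m$. Let $L\supseteq\F$ be any algebraically closed field with a non-archimedean absolute value which is trivial on $\F$. Call an $L$-valued point bounded if its coordinates have absolute value $\leq1$. Together with the proposition we prove for $1\leq m\leq n$:
\begin{itemize}
\item[$(*)_m$] Let $r\geq1$ and $x_1,\ldots,x_k\in X_m(L)$. If $|\sum_ah(x_a)|\leq1$ for all additive $h\in\m^r$, then all $x_a$ are bounded. If all these sums vanish, then all $x_a$ are zero.
\end{itemize}

(a) We show that $(*)_{m-1}$ implies the proposition for $m$. An additive function $h$ on $X_{m-1}$ gives an element $\tilde h\in\n_m$ by $\tilde h_0:=h$ and $\tilde h_i(x,y):=h(x)+h(y)$. So the assertion on the fiber over $0$ follows from the second half of $(*)_{m-1}$.

Suppose that the coordinate ring $R$ of a component of $P_m$ is not integral over $B_m$. Then some valuation ring $V$ of its field of fractions contains the image of $B_m$, but not $R$. Let $\la$ be a coordinate of least valuation. Then $\la\notin V$ and $R\subseteq V[\la]$. The formula $|f|:=\inf\{2^{p/q}\mid f^q\in\la^pV,\ q\geq1\}$ defines a multiplicative non-archimedean seminorm on $R$, with $|\la|=2$ and $|B_m|\leq1$. This gives an unbounded point of $P_m$ at which $|\tilde h|\leq1$ for all $h$, contrary to $(*)_{m-1}$. Hence $\F[P_m]$ is finite over $B_m$. By the Artin-Tate lemma $B_m$ is finitely generated.

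(b) We prove $(*)_m$, assuming $(*)_{m-1}$ if $m\geq2$. For the first half we may discard the bounded points. The ideal $J:=I_m\cap\m^r$ consists of additive functions. For $f\in J$ all power sums $\sum_af(x_a)^j$ have absolute value $\leq1$. By Newton's identities $|f(x_a)|\leq1$. Since $J$ is an ideal and $x_a$ is unbounded, $f(x_a)=0$. Hence $x_a\in Y_m(L)$. This settles $m=1$.

For $m\geq2$ the map $P_m\to Y_m$ is finite and surjective, by (a) and freeness. So $x_a=y_az_a$ with $(y_a,z_a)\in(X_i\times X_{m-i})(L)$ for some $0<i<m$ depending on $a$. The image of $\m^r$ in $B_m$ contains a power of $\n_m$. By (a) and the Artin-Rees lemma, there is an $r'$ such that $\tilde h$ lies in this image for every additive $h\in\m^{r'}\subseteq\F[X_{m-1}]$. Every such $h$ therefore extends to an additive function in $\m^r\subseteq\F[X_m]$. By $(*)_{m-1}$ the points $y_a,z_a$ are bounded, and so are the $x_a$.

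For the second half, the power sums vanish, so again $x_a\in Y_m(L)$. The same argument gives $y_a=z_a=0$.
\qed

We note some consequences for a free stage. For $m\leq n$ the map $Z_m\to Y_m$ is finite, and it restricts to an isomorphism of the complements of $0$. All multiplications $X_i\times X_j\to X_{i+j}$ are finite, with only $(0,0)$ over $0$. In particular the factors of a small point are small. The modules in (\ref{equalizer}) are finite. Hence the completion $\widehat B_m$ at $\n_m$ consists of the tuples of power series which satisfy (R1) and (R2), and it carries the induced topology. Also, $D(Z_m)$ is the quotient of $D(P_m)$ by the relations dual to (R1) and (R2).

\begin{Definition}
A realization of a stage is an element $\Phi\in G(\F[[X_n]])$ such that $\Phi(xy)=\Phi(x)\Phi(y)$ on $X_i\times X_j$ for $i+j\leq n$. It is called immersive if its linear part $d\Phi:X_n\to\g$ is injective.
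\end{Definition}

We write $\Phi_m$ for the restriction to $X_m$. For a free stage and $2\leq m\leq n+1$ the series $\Phi(x)$ and $\Phi(x)\Phi(y)$ on the components of $P_m$ define an element
\[ \widetilde\Phi_m\in G(\widehat B_m), \]
which depends only on $\Phi_{m-1}$.

\subsection{The distributions of a free stage}
In this and the next two subsections we fix a free stage of length $n$ with an immersive realization $\Phi$.

The multiplications induce products $D(X_i)\otimes D(X_j)\to D(X_{i+j})$. Set $C_m:=D_0(X_m)$. The map $\iota:C_n\to U\otimes\Omega$, $b\mapsto b(\Phi)$, respects products and coproducts. It is injective, because it is a map of connected coalgebras which is injective on primitive elements.

Choose a base $\B$ of $C_n$ which contains $1$ and a base of every $C_m$. The {\it weight} of $b\in\B$ is the least $m$ with $b\in C_m$. For $1\leq m\leq n$ and $0\neq x\in X_m(\Omega)$ choose a base of a complement of $D_x(Y_m)$ in $D_x(X_m)$. Do this by increasing order, so that every distribution of order $\leq j$ is, modulo $D_x(Y_m)$, a combination of chosen elements of order $\leq j$. If $x\notin Y_m$, then $D_x(Y_m)=0$, and we choose $x$ itself in order zero. We call the chosen elements the {\it generators of weight $m$}. The points of $(X_m\setminus Y_m)(\Omega)$ among them are the {\it letters of weight $m$}. Let $\Le$ be the set of all generators.

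A {\it monomial} is a finite sequence of elements of $\Le\cup(\B\setminus\{1\})$ which contains at least one generator, and in which no two neighbors belong to $\B$. Its weight is the sum of the weights of its factors. By means of $\iota$ the monomials define linearly independent elements of the free product of algebras
\[ \A:=(U\otimes\Omega)*\Omega\langle\Le\rangle. \]

A monomial of weight $\leq m\leq n$ has a product in $D'(X_m)$. A monomial of weight $\leq m\leq n+1$ whose factors all have weight $<m$ has a product in $D'(Z_m)$. If its weight is $<m$, this is defined by $X_{m-1}\to Z_m$. If its weight is $m$, cut it into two non-empty parts and use $X_i\times X_{m-i}\to Z_m$. By (R1) the place of the cut does not matter.

\begin{Proposition}\label{basis}
(a) For $m\leq n$ the products of the monomials of weight $\leq m$ form a base of $D'(X_m)$.

(b) For $2\leq m\leq n+1$ the products of the monomials of weight $\leq m$ whose factors have weight $<m$ form a base of $D'(Z_m)$.
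\end{Proposition}

\Proof Part (a) is clear for $m=1$. For $m\geq2$ it follows from (b), because $D'(Z_m)\cong D'(Y_m)$. So we assume (a) for $m-1$ and prove (b) for $m$.

Extend $\iota$ from $C_{m-1}$ to a map $D(X_{m-1})\to\A$, by sending the product of a monomial to this monomial. It respects the products $D(X_i)\otimes D(X_j)\to D(X_{i+j})$ for $i+j<m$, since on both sides two monomials are multiplied by concatenating them and expanding a product $bb'$ in the base $\B$. Therefore $\iota$ and the maps $\nu\otimes\nu'\mapsto\iota(\nu)\iota(\nu')$ define a map $D(P_m)\to\A$ which factors through $D(Z_m)$. This proves the linear independence.

The space $D'(Z_m)$ is spanned by the image of $D'(X_{m-1})$ and the images of the tensors $\nu\otimes\nu'\in D(X_i)\otimes D(X_{m-i})$ of base elements which are not both in $\B$. If the weights of $\nu$ and $\nu'$ add up to less than $m$, then (R2) moves the tensor into $D'(X_{m-1})$. Otherwise the tensor is a cut of a monomial, unless $\nu=\nu_1b$ and $\nu'=b'\nu_2$ with $b,b'\in\B\setminus\{1\}$. In that case one of $\nu_1,\nu_2$ is non-empty, say $\nu_1$. By (R1) we may replace the tensor by $\nu_1\otimes(bb')\nu_2$. Expanding $bb'$ in $\B$ we are back in the previous cases.
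\qed

We now have maps $\iota$ from $D(X_n)$ and from $D(Z_{n+1})$ to $\A$, which are injective on $D'(X_n)$ and $D'(Z_{n+1})$. By induction on the weight, every point $x$ is a product of letters. Hence $\iota(x)$ is a word in the letters, and different points give different words.

We grade $\A$ by the free monoid on the letters. The elements of $U\otimes\Omega$ get the empty word as degree, and a generator supported at $x$ gets the non-empty word $\iota(x)$. Then $\iota$ maps the distributions at $x$ to elements of degree $\iota(x)$. We extend the bialgebra structure of $U\otimes\Omega$ to $\A$ by giving $\ell\in\Le$ the coproduct $(\iota\otimes\iota)\Delta\ell$ and the counit $\ell(1)$. Then the maps $\iota$ are maps of coalgebras, and every homogeneous part of $\A$ is a subcoalgebra.

Order the generators which are not letters totally: first by weight, then by order, then arbitrarily. For such a generator $\ell$ let $\A_{<\ell}$ be the subalgebra generated by $U\otimes\Omega$, by all letters, and by the generators smaller than $\ell$. By (\ref{order}) it is a subbialgebra, and if $\ell$ has degree $z$ then
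\begin{equation}\label{skew}
 \Delta\ell\in\ell\otimes z+z\otimes\ell+\A_{<\ell}\otimes\A_{<\ell}.
\end{equation}

\begin{Proposition}\label{tangent}
Let $\nu$ be a non-zero tangent vector of $Z_{n+1}$ at a point $y\neq0$. Write $\iota(y)=w=c_1\cdots c_p$ with letters $c_i$. Then $v:=\iota(\nu)$ has one of the following forms:
\begin{itemize}
\item[(i)] $v=\sum_{i=0}^pc_1\cdots c_i\,\xi_i\,c_{i+1}\cdots c_p$, where the $\xi_i\in\g\otimes\Omega$ are not all zero.
\item[(ii)] $v=\sum_i\la_i\,c_1\cdots c_i\,\ell\,c_{i+q+1}\cdots c_p+v'$. Here $\ell$ is a generator which is not a letter, its degree $z$ has length $q$, the sum runs over the $i$ with $c_{i+1}\cdots c_{i+q}=z$, the $\la_i\in\Omega$ are not all zero, and $v'\in\A_{<\ell}$.
\end{itemize}
\end{Proposition}

\Proof The element $v$ is non-zero of degree $w$, and $\Delta v=v\otimes w+w\otimes v$. If the only generators in $v$ are letters, then $v$ lies in the subcoalgebra spanned by $Uc_1U\cdots c_pU$. This is isomorphic to the enveloping algebra of $(\g\otimes\Omega)^{p+1}$, whose primitive elements give (i).

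Otherwise let $\ell$ be the largest generator in $v$ which is not a letter. Let $k\geq1$ be the degree of $v$ in $\ell$, and $v_k$ the part of this degree. By $a_0\ell a_1\cdots\ell a_k\mapsto a_0\otimes\cdots\otimes a_k$ it corresponds to a sum of tensors $\tau\in\A_{<\ell}^{\otimes(k+1)}$, one of multidegree $(w_0,\ldots,w_k)$ for every factorization $w=w_0zw_1\cdots zw_k$. Set
\[ \theta(a_0\otimes\cdots\otimes a_k):=a_0za_1\cdots za_k. \]
Since $z$ is non-empty, the standard base of the free product shows that $\theta$ is injective on the tensors of a fixed multidegree.

Compare the terms of bidegree $(k,0)$ in $\ell$ in the equation for $\Delta v$. By (\ref{skew}) we get $(id\otimes\theta)\Delta\tau=\tau\otimes w$ for each of the tensors $\tau$. Applying the counit $\epsilon$ to the first factor gives $\theta(\tau)=\epsilon(\tau)w$. Hence $\tau=\epsilon(\tau)\,w_0\otimes\cdots\otimes w_k$. So $v_k$ is a non-zero combination of elements $w_0\ell w_1\cdots\ell w_k$.

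Suppose $k\geq2$. Then the part of $\Delta v$ of bidegree $(1,k-1)$ must vanish. Each element $w_0\ell\cdots\ell w_k$ contributes $k$ tensors to it. In the first factor of such a tensor one of the $k$ marked occurrences of $z$ in $w$ is replaced by $\ell$, and in the second factor the others are. These tensors determine the factorization, so all of them are distinct base elements. This is a contradiction. Hence $k=1$, which is (ii).
\qed

\subsection{Families of realizations}
A {\it family} with a finite set of parameters $u$ is an element $\Psi\in\exp(\g[u]\hot\m)\subseteq U[u]\hot\F[[X_n]]$ which satisfies the equations of a realization, and which equals $\Phi$ for $u=0$. Substituting elements of $\F$ for the parameters gives realizations. We call $\Psi$ {\it $r$-close} if $\Psi\equiv\Phi$ modulo $\m^r$. The same terms are used on $X_m$. Let $\widehat I_m$ be the kernel of $\F[[X_m]]\to\widehat B_m$, and $\widehat I_1:=\m$.

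\begin{Lemma}\label{extend}
Let $\Gamma$ be a finite set of small letters, and let $1\leq m\leq n$. There is an operator $\E_m$ which extends every sufficiently close family $\Psi$ on $X_{m-1}$ to a family on $X_m$, such that:
\begin{itemize}
\item[(1)] $\E_m(\Phi_{m-1})=\Phi_m$, and $\E_m$ commutes with setting parameters equal to zero.
\item[(2)] For every $r$ there is an $r'$, independent of the set of parameters, such that $\E_m$ maps $r'$-close families to $r$-close families.
\item[(3)] $\E_m(\Psi)(c)=\Phi(c)$ for all $c\in\Gamma$ of weight $m$.
\end{itemize}
The extensions of $\Psi$ to $X_m$ are exactly the products $\Theta\,\E_m(\Psi)$, where $\Theta\in\exp(\g[u]\hot\widehat I_m)$ equals $1$ for $u=0$.
\end{Lemma}

\Proof For $m=1$ take the constant operator $\Phi_1$. Let $m\geq2$. Let $\mathfrak a\subseteq\F[[X_m]]$ be the ideal of the series which vanish at $0$ and at the letters $c\in\Gamma$ of weight $m$. The evaluation at $c$ is a finite homomorphism to a ring $\F'[[t^{1/e}]]$, so its kernel is a prime ideal of dimension one. It does not contain $\widehat I_m$, since $c\notin Y_m$. Hence $\mathfrak a+\widehat I_m$ contains a power of $\m$. By freeness the image of $\mathfrak a$ in $\widehat B_m$ contains a power of the maximal ideal. On this power choose a continuous linear section $\sigma$ with values in $\mathfrak a$. Apply it componentwise, and set
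\[ \E_m(\Psi):=\exp\Big(\sigma\log\big(\widetilde\Psi_m\widetilde\Phi_m^{-1}\big)\Big)\,\Phi_m. \]
This is defined if $\Psi$ is sufficiently close, and (1)--(3) are clear. An element of $\exp(\g[u]\hot\m)$ extends $\Psi$ and satisfies the equations of a realization if and only if it maps to $\widetilde\Psi_m$. This holds for $\E_m(\Psi)$, and the last assertion follows.
\qed

Thus the close families on $X_n$ correspond to the tuples $(\Theta_1,\ldots,\Theta_n)$ which are close to $1$, by the recursion
\begin{equation}\label{chart}
 \Psi_m=\Theta_m\,\E_m(\Psi_{m-1}).
\end{equation}

\begin{Corollary}\label{combine}
For every $r$ there is an $r'$ with the following property. Given finitely many $r'$-close families with disjoint sets of parameters, there is an $r$-close family from which each of them is obtained by setting the other parameters equal to zero.
\end{Corollary}

\Proof Take $\Gamma=\emptyset$. For every $m$ multiply the elements $\Theta_m$ of the given families, and use the products in (\ref{chart}).
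\qed

\subsection{A general position theorem}
We omit the index $n+1$ from $Z$, $B$, $\n$ and $\widetilde\Phi$.

\begin{Theorem}\label{general}
For every $r$ there is a realization $\Phi'\equiv\Phi$ modulo $\m^r$ such that the closed subalgebra of $\widehat B$ generated by the components of $\widetilde{\Phi'}$ contains a power of $\n\widehat B$.
\end{Theorem}

We need some preparation. Let $S$ be the completed local ring of $Z\times Z$ at $(0,0)$, and $I\subseteq S$ the ideal of the diagonal. For a family $\Psi$ let $h_\al\in I[[u]]$ be the components of $\widetilde\Psi(y)-\widetilde\Psi(y')$ in a base of $U$. Define the finite $S[[u]]$-module
\[ N(\Psi):=I[[u]]\Big/\sum_\al S[[u]]\,h_\al. \]
For a single realization we use the same notation without parameters. The support of this module records both the double points and the failure to be immersive.

Let $\PP$ be the part of $\mathrm{Proj}\,\mathrm{Sym}_S(I)$ which lies over the complement of the closed point of $\Spec S$. It is a Noetherian scheme. A point of $\PP$ with residue field $\kappa$ gives a non-zero $S$-linear map $\delta:I\to\kappa$, up to a scalar. Let $\hgt_\delta\Psi$ be the height of the ideal of $\kappa[[u]]$ generated by the series $\delta(h_\al)$.

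\begin{Lemma}\label{point}
Let $\delta$ be a closed point of $\PP$. For all $r$ and $\gamma$ there is an $r$-close family $\Psi$ with $\hgt_\delta\Psi\geq\gamma$.
\end{Lemma}

\Proof (a) The point $\delta$ lies over a prime ideal $\mathfrak x$ of $S$ of dimension one. The ring $S/\mathfrak x$ is finite over a subring $\F[[t]]$, and $\kappa$ is finite over $\F((t))$. Embed $\kappa$ into $\Omega$. Then $S\to\Omega$ is the evaluation at a pair $(y,y')\neq(0,0)$ of small points of $Z$. If $y\neq y'$, then $\delta$ is a multiple of this evaluation, and we set $\nu:=y-y'\in D(Z)$. If $y=y'$, then $f\mapsto\delta(f\otimes1-1\otimes f)$ is a non-zero tangent vector $\nu$ at $y$. In both cases $\hgt_\delta\Psi$ is the height of $\nu(\widetilde\Psi)\in\widehat U[[u]]$.

Set $w:=\iota(y)=c_1\cdots c_p$ and $w':=\iota(y')$. Let $\Gamma$ be the set of letters of these words. These letters, and all generators occurring in $\iota(\nu)$, are supported at small points. For a generator $\ell$ of weight $m$ supported at a small point set $\rho(\ell):=\ell(\Psi_m)$. Let $\rho$ be the identity on $U\otimes\Omega$, and extend it multiplicatively. We may assume that $r$ exceeds the orders of the elements of $\B$ which occur in $\nu$. For these $b(\Psi)=b(\Phi)$ if $\Psi$ is $r$-close. Therefore
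\[ \nu(\widetilde\Psi)=\rho(\iota(\nu)). \]
We have three cases: $y\neq y'$, and the cases (i), (ii) of Proposition \ref{tangent}.\vspace*{1ex}

(b) We construct the family. Take the operators $\E_m$ for the set $\Gamma$. Choose $r'$ so large that (\ref{chart}) gives an $r$-close family whenever all $\Theta_m\equiv1$ modulo $\m^{r'}$. Set $J_m:=I_m\cap\m^{r'}$. The annihilator of $J_m$ in $D'(X_m)$ is $D'(Y_m)$. So for each $c\in\Gamma$ of weight $m$ there is an $f_c\in J_m\otimes\Omega$ which is $1$ at $c$, and $0$ at the other letters of $\Gamma$ of weight $m$.

In case (ii) let $m_0$ be the weight of $\ell$. We denote the support of $\ell$, like its degree, by $z$. The span of $D'(Y_{m_0})$, the letters of weight $m_0$, and the generators of weight $m_0$ smaller than $\ell$ is a subcoalgebra which does not contain $\ell$. Inside it choose a finite-dimensional subcoalgebra $\mathcal N$ which contains $z$, the letters of $\Gamma$ of weight $m_0$, and the generators of weight $m_0$ occurring in $v'$, and for which
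\[ \Delta\ell\in\ell\otimes z+z\otimes\ell+\mathcal N\otimes\mathcal N. \]
Since $\ell\notin\mathcal N+D'(Y_{m_0})$, there is an $f\in J_{m_0}\otimes\Omega$ with $\ell(f)=1$ and $\mathcal N(f)=0$.

Choose finite-dimensional subspaces $W_m\subseteq J_m$ such that all these functions lie in the spaces $W_m\otimes\Omega$. Let $E\subseteq\g$ be a finite-dimensional subspace, to be fixed later. Define $\Psi$ by (\ref{chart}) with
\[ \Theta_m:=\exp(a_m)\exp(a_m'),\qquad a_m,\,a_m'\in E\otimes W_m, \]
where the parameters are the coordinates of all $a_m$ and $a_m'$.\vspace*{1ex}

(c) By (H1) it suffices to estimate the height after an $\Omega$-linear substitution of the parameters. Take variables $x_c$, $c\in\Gamma$, and $\eta$ in $E$. Substitute $a_m'=\sum x_c\otimes f_c$, the sum taken over the $c\in\Gamma$ of weight $m$. In case (ii) substitute $a_{m_0}=\eta\otimes f$. Set all other $a_m$ equal to zero. Call the resulting series $H$. By Lemma \ref{extend} (3) we now have
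\begin{equation}\label{letters}
 \rho(c)=e^{x_c}\,\Phi(c)\qquad\mbox{for all }c\in\Gamma.
\end{equation}
Set $g_i:=\rho(c_1\cdots c_i)$. If $y\neq y'$, resp. in case (i), we get
\begin{equation}\label{firstcases}
 H=\rho(w)-\rho(w')\qquad\mbox{resp.}\qquad H\,\rho(w)^{-1}=\sum_ig_i\,\xi_i\,g_i^{-1}.
\end{equation}

Consider case (ii). For $m<m_0$ the series $\Psi_m$ does not depend on $\eta$, and
\[ \Psi_{m_0}=\exp(\eta\otimes f)\cdot\Psi_{m_0}|_{\eta=0}. \]
The functions annihilated by $\mathcal N$ form an ideal which contains $f$. Together with (\ref{letters}) this shows that $\rho(v')$ does not depend on $\eta$. The formula for $\Delta\ell$ gives $\ell(f^j)=0$ for $j\geq2$, and then $\rho(\ell)=\rho(\ell)|_{\eta=0}+\eta\,\rho(z)$. Hence
\begin{equation}\label{lastcase}
 \big(H-H|_{\eta=0}\big)\,\rho(w)^{-1}=\sum_i\la_i\,g_i\,\eta\,g_i^{-1}.
\end{equation}

By (H1)--(H3) the right sides of (\ref{firstcases}) and (\ref{lastcase}) have height $\leq2\hgt H$. All data are defined over a field $\F'((\tau))$, $\tau=t^{1/e}$. After scaling $\nu$, the $\xi_i$ resp. $\la_i$ have no pole at $\tau=0$ and do not all vanish there. Since $c$ is small, $\Phi(c)$ has no pole either and equals $1$ at $\tau=0$. So at $\tau=0$ the right side becomes one of the expressions of Proposition \ref{words}, restricted to $E$. This expression does not depend on $E$. For large $E$ its height is $\geq2\gamma$, and (H5) gives $\hgt H\geq\gamma$.
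\qed

\noindent{\bf Proof of Theorem \ref{general}:} Let $I$ be generated by $k$ elements. Set $\gamma:=\dim S+k$.

(a) For a fixed family the condition $\hgt_\delta\Psi\geq\gamma$ is open on $\PP$. Indeed, since $\F$ is infinite, it holds if and only if, after some substitution of $\F$-linear forms in variables $v_1,\ldots,v_\gamma$ for the parameters, the $\delta(h_\al)$ generate an ideal $J$ of finite codimension in $\kappa[[v]]$. By Nakayama's lemma this means that $\dim_\kappa\kappa[[v]]/(J+(v)^j)<j$ for some $j$, and this dimension is upper semicontinuous in $\delta$.

An open subset of $\PP$ which contains all closed points is $\PP$. By Lemma \ref{point}, quasi-compactness, Corollary \ref{combine} and (H1), there is a single $r$-close family $\Psi$ with $\hgt_\delta\Psi\geq\gamma$ for all $\delta\in\PP$. Let $s$ be the number of its parameters, and set $N:=N(\Psi)$.\vspace*{1ex}

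(b) Let $\mathfrak x$ be a non-maximal prime ideal of $S$, with residue field $\kappa$. We show that the localization of $N$ at $(\mathfrak x,u)$, if non-zero, has dimension $<s$. The support of $N\otimes\kappa[[u]]$ is the image of the closed subscheme defined by the $h_\al$ in a projective space of relative dimension $\leq k-1$ over $\kappa[[u]]$. The closed points of this subscheme are points $\delta$ of $\PP$. Setting the at most $k-1$ local coordinates at $\delta$ equal to zero leaves an ideal of height $\geq\gamma$ in the variables $u$. So the subscheme and its image have dimension $\leq k-1+s-\gamma$. By the inequality for the dimension of a fiber,
\[ \dim N_{(\mathfrak x,u)}\leq\dim S+k-1+s-\gamma=s-1. \]

(c) Let $\mathfrak p\subseteq S[[u]]$ be the prime ideal generated by the maximal ideal $\m_S$ of $S$. Then $N_{\mathfrak p}$ has finite length. Otherwise the support of $N$ contains a prime ideal $\mathfrak q\subsetneq\mathfrak p$, and $\dim S[[u]]/\mathfrak q\geq s+1$. Then $\mathfrak q+(u)$ lies in a prime ideal $(\mathfrak x,u)$ of dimension one. Since $S[[u]]/\mathfrak q$ is a catenary local domain, $(\mathfrak x,u)/\mathfrak q$ has height $\geq s$. This contradicts (b).

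Let $j$ exceed the length of $N_{\mathfrak p}$. Modulo $\m_S^jI$ the $h_\al$ are polynomial in $u$, by the Artin-Rees lemma. So $N/\m_S^jN$ arises by extension of scalars from the finite $\F[u]$-module
\[ (I/\m_S^jI)[u]\Big/\sum_\al S[u]\,h_\al, \]
whose rank is therefore $<j$. Its fiber at a general point $a\in\F^s$ has dimension $<j$. Set $\Phi':=\Psi|_{u=a}$. Then $N(\Phi')/\m_S^jN(\Phi')$ has dimension $<j$. By Nakayama's lemma $N(\Phi')$ has finite length.\vspace*{1ex}

(d) Choose finitely many components $f_1,\ldots,f_q$ of $\widetilde{\Phi'}-1$ such that $N(\Phi')=I/J$, where $J$ is generated by the $f_i\otimes1-1\otimes f_i$. Restriction to $Z\times\{0\}$ shows that the $f_i$ generate an ideal of finite codimension in $\widehat B$. So $\widehat B$ is finite over the closed subalgebra $R_0$ generated by the $f_i$, and $\widehat B\otimes_{R_0}\widehat B=S/J$. Hence the multiplication $\widehat B\otimes_{R_0}\widehat B\to\widehat B$ has a kernel of finite length. The dimension $d$ of the fiber of $\widehat B$ at a non-maximal prime ideal of $R_0$ therefore satisfies $d^2=d$. By Nakayama's lemma $\widehat B/R_0$ vanishes at all these prime ideals. So it has finite length, and $R_0$ contains a power of $\n\widehat B$.
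\qed

\subsection{The construction of the monoid $M$}\label{constr}

\begin{Proposition}\label{step}
Let a free stage of length $n$ with an immersive realization $\Phi$ be given. Let $r\geq2$ and $\xi\in\g$. Then the stage extends to a free stage of length $n+1$ with an immersive realization $\Phi^+$, such that $\Phi^+_n\equiv\Phi$ modulo $\m^r$, and $\xi$ lies in the image of $d\Phi^+$.
\end{Proposition}

\Proof Take $\Phi'$ from Theorem \ref{general}. It has the same linear part as $\Phi$. Let $R\subseteq\widehat B$ be the closed subalgebra generated by the components of $\widetilde{\Phi'}$, or equivalently by those of $\log\widetilde{\Phi'}$. It contains a power of $\n\widehat B$. Hence $A:=B\cap R$ contains a power of $\n$. So $B$ is finite over $A$, the algebra $A$ is finitely generated, and its completion at $A\cap\n$ is $R$. Set $Y:=\Spec A$. The map $Z\to Y$ restricts to an isomorphism of the complements of $0$. We have $\widetilde{\Phi'}\in G(R)$, and by the definition of $R$ its differential $T_0Y\to\g$ is injective.

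The finite morphism $X_n\to Z\to Y$ is injective on $\Omega$-valued points and tangent vectors. Outside $0$ this follows from Proposition \ref{basis}. At $0$ it holds because $d\Phi'$ is injective and factors through $T_0Y$. So $X_n\to Y$ is a closed embedding. Lift the coordinates of $X_n$ to $A$, and complete them to a system of algebra generators by $k$ elements of the ideal of $X_n$. This gives a closed embedding
\[ Y\hookrightarrow X_{n+1}:=X_n\oplus\F^{\,k+1} \]
which is the identity on $X_n$, and whose last coordinate is zero. Define the new multiplications by $P_{n+1}\to Y\subseteq X_{n+1}$. By (R1) and (R2) we get a stage. It is free, because the image of $\F[X_{n+1}]$ in $B$ is $A$.

Lift $\log\widetilde{\Phi'}$ to an element of $\g\hot\m\subseteq\g\hot\F[[X_{n+1}]]$ by a continuous section. The exponential of any such lift is a realization which extends $\Phi'$. By adding elements of $\g\otimes I_{n+1}$ we can make its linear part any linear extension of $T_0Y\to\g$. Since $T_0Y\neq X_{n+1}$ and $\g$ is infinite-dimensional, we can choose this extension injective, with $\xi$ in its image.
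\qed

\begin{Theorem}\label{centerless}
There is a polynomial monoid $M=\bigcup_nX_n$, where $X_0\subseteq\cdots\subseteq X_n$ is a free stage for every $n$, with a compatible system $\Phi$ of realizations, such that $d\Phi:Lie(M)\to\g$ is an isomorphism of Lie algebras.
\end{Theorem}

\Proof Let $\xi_1,\xi_2,\ldots$ be a base of $\g$. Start with $X_1:=\F$ and the realization $\exp(x\xi_1)$. In the $n$-th step apply Proposition \ref{step} with $r=n+1$ and $\xi=\xi_{n+1}$. The union $M$ of the stages is a polynomial monoid. On every $X_m$ the realizations converge $\m$-adically, and their linear part does not change. The limits form a compatible system $\Phi$, and $d\Phi:M\to\g$ is bijective. Compare the antisymmetric bilinear terms of $\log\Phi(xy)$ and $\log(\Phi(x)\Phi(y))$. This gives $d\Phi(\beta(x,y)-\beta(y,x))=[d\Phi(x),d\Phi(y)]$.
\qed

\subsection{The integration of central extensions}\label{central}
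Let $M$ be the monoid of Theorem \ref{centerless}, and let $\z$ be a linear space. A {\it formal $p$-cochain} is a compatible system of elements of $\z\hot\F[[X_n^p]]$, $n\geq1$, which vanishes if one argument is $0$. Let $\partial$ be the usual coboundary for the trivial action of $M$ on $\z$.

\begin{Proposition}\label{cocycle}
For every formal $2$-cocycle $\omega$ there is a formal $1$-cochain $b$ such that $\omega-\partial b$ is a polynomial map $M\times M\to\z$.
\end{Proposition}

\Proof (a) Choose coordinates on $M$ adapted to the $X_n$. Give a non-constant product of coordinates the weight $i$, if $i$ is least such that it does not vanish on $X_i$. The products of weight $i$ form a base of the ideal $\mathfrak j_i$ of $X_{i-1}$ in $\F[X_i]$. Adding the weights over the $p$ arguments, we write every cochain as the sum of its parts of weight $n$. Set
\[ K_n^p:=\bigoplus_{i_1+\cdots+i_p=n,\ \ i_a\geq1}\mathfrak j_{i_1}\otimes\cdots\otimes\mathfrak j_{i_p}. \]
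By the multiplication maps, $K_n^p$ is a finite $\F[X_n]$-module. If $\widehat K_n^p$ denotes its completion at $0$, then the cochains of weight $n$ form the space $\z\hot\widehat K_n^p$.

A cochain $f$ has no parts of weight $<n$ if and only if it vanishes on all $X_{i_1}\times\cdots\times X_{i_p}$ with $\sum i_a<n$. In this case the same holds for $\partial f$, and the part of weight $n$ of $\partial f$ is $df_n$, where
\[ (df)(x_0,\ldots,x_p):=\sum_{a=1}^p(-1)^af(\ldots,x_{a-1}x_a,\ldots). \]
This differential makes $K_n$ a complex of $\F[X_n]$-modules.

The dual complex $K_n^\circ$ is the part of degree $n$ of the normalized bar complex of the connected graded algebra $D:=\bigoplus_iD(X_i)/D(X_{i-1})$. Its summand at the point $0$ is the corresponding complex of $C:=\bigoplus_iC_i/C_{i-1}$. By Proposition \ref{basis} we have $D=C*\Omega\langle\Le\rangle$. So $D$ is free over $C$, and its augmentation ideal is $(D\otimes_CC^+)\oplus\bigoplus_{\ell\in\Le}D\ell$. Hence $\mathrm{Tor}^C_p(\Omega,\Omega)\to\mathrm{Tor}^D_p(\Omega,\Omega)$ is bijective for $p\geq2$. This means that $H^p(K_n)$ is supported at $0$. Therefore
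\begin{equation}\label{comparison}
 H^p(K_n)\cong H^p(\widehat K_n)\quad\mbox{is finite-dimensional for }p\geq2.
\end{equation}

(b) Suppose that the parts of $\omega$ of weight $<n$ have only finitely many terms. Let $\omega_{<n}$ be their sum. The cocycle equation gives $d\omega_n=-(\partial\omega_{<n})_n\in\z\otimes K_n^3$. Let $\omega^\al\in\widehat K_n^2$ be the components of $\omega_n$. Then $d\omega^\al\in K_n^3$, and $d\omega^\al=0$ for almost all $\al$. By (\ref{comparison}) for $p=3$, the element $\omega^\al$ differs from an element of $K_n^2$ by a cocycle. By (\ref{comparison}) for $p=2$ we can therefore write
\[ \omega^\al=e^\al+db^\al\qquad\mbox{with}\qquad e^\al\in K_n^2,\quad b^\al\in\widehat K_n^1. \]
The $\omega^\al$ tend to zero. The coboundaries are open in the cocycles of $\widehat K_n^2$, because the quotient has finite length. So we can take $e^\al=0$ for almost all $\al$. By a continuous section of $d$ we can arrange that the $b^\al$ tend to zero. They are then the components of a $1$-cochain $b_n$ of weight $n$. Replacing $\omega$ by $\omega-\partial b_n$ leaves the parts of weight $<n$ unchanged, and makes the part of weight $n$ finite.

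Do this for $n=2,3,\ldots$, and set $b:=\sum b_n$. Every part of $\omega-\partial b$ is finite. Only the parts of weight $\leq2n$ contribute on $X_n\times X_n$. So $\omega-\partial b$ is polynomial.
\qed

\noindent{\bf Proof of Theorem \ref{main}:} We may assume $\g\neq\z$. Apply Theorem \ref{centerless} to $\g/\z$, obtaining $M$ and $\Phi$. Choose a linear section $\sigma:\g/\z\to\g$, and set $\Phi_\sigma:=\exp(\sigma\log\Phi)$. Then
\[ \Phi_\sigma(x)\,\Phi_\sigma(y)=\Phi_\sigma(xy)\,\exp\omega(x,y) \]
for a formal $2$-cocycle $\omega$ with values in $\z$. Let $\omega':=\omega-\partial b$ be polynomial, as in Proposition \ref{cocycle}. Then $M\oplus\z$ is a polynomial monoid under
\[ (x,a)(y,a'):=\big(xy,\;a+a'+\omega'(x,y)\big). \]
The series $\Phi_\sigma(x)\exp(a-b(x))$ is a formal homomorphism from this monoid to the formal group of $\g$, and its linear part is bijective. As in the proof of Theorem \ref{centerless}, this linear part is an isomorphism $Lie(M\oplus\z)\to\g$.
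\qed

\section{The range of the integration theorem}\label{Ex}

\subsection{Lie algebras to which the theorem applies}

\begin{Corollary}\label{examples}
The following are Lie algebras of polynomial monoids:
\begin{itemize}
\item[(a)] Every Lie algebra of countable dimension in which no non-zero ideal is abelian or finite-dimensional, and every central extension of it of countable dimension.
\item[(b)] For $\F=\mathbb C$, every infinite-dimensional contragredient Lie algebra $\g(A)$, where $A$ is a finite indecomposable matrix such that $a_{ij}=0$ implies $a_{ji}=0$.
\end{itemize}
\end{Corollary}

\begin{Remark}\label{finite}
Part (a) covers all simple Lie algebras of countably infinite dimension and their central extensions of countable dimension. Examples are the Virasoro algebra, and the vector fields on any smooth irreducible affine variety of positive dimension over an algebraically closed field (for their simplicity see \cite{BF}). Part (b) covers Kac-Moody algebras and generalized Kac-Moody algebras, symmetrizable or not.

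In contrast, no finite-dimensional simple Lie algebra belongs to a polynomial monoid $M$. Over $\overline\F$ such an $M$ is closed in a matrix monoid, with unit group $\det\neq0$, see \cite{Re}. This connected semisimple group has no non-trivial characters, so $\det=1$ and $M$ is a group. But a group law on an affine space is nilpotent, \cite{La}.
\end{Remark}

\Proof To (a): Let $\g$ have no non-zero abelian or finite-dimensional ideal. It suffices to show that $\mathbf f:=FC(\g)$ is zero. Let $x\in\mathbf f$, and let $E$ be a complement of its centralizer in $\mathbf f$. By the Poincar\'e-Birkhoff-Witt theorem the ideal of $\mathbf f$ generated by $x$ lies in the finite-dimensional space $\F x+[E,\mathbf f]$. So if $\mathbf f\neq0$, it has a finite-dimensional minimal ideal $\mathbf m$. If $\mathbf m=[\mathbf m,\mathbf m]$, then $[\g,\mathbf m]\subseteq[\mathbf f,\mathbf m]\subseteq\mathbf m$, which is excluded. Hence $\mathbf m$ is abelian.

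Let $T\subseteq End(\g)$ be the algebra with unit generated by $\ad\mathbf f$. Set
\[ \mathbf n:=\{\,x\in\mathbf f\mid \mathrm{tr}((\ad x)\,a)=0\mbox{ for all }a\in T\,\}. \]
This is an ideal of $\g$, because $[\ad\g,T]\subseteq T$. It contains $\mathbf m$, since for $x\in\mathbf m$ the operator $(\ad x)a$ maps $\g$ to $\mathbf f$, $\mathbf f$ to $\mathbf m$, and $\mathbf m$ to $0$. For $x\in\mathbf n$ all positive powers of $\ad x$ have trace zero, so $\ad x$ is nilpotent. By Engel's theorem some non-zero element of $\mathbf m$ commutes with $\mathbf n$. So the center of $\mathbf n$ is a non-zero abelian ideal of $\g$, a contradiction.

To (b): By Proposition 1.7 (b) of \cite{K2}, every ideal of $\g(A)$ is central or contains the derived algebra. The center $\z$ is finite-dimensional. So if $FC(\g(A)/\z)\neq0$, then $\ad e_i$ and $\ad f_i$ have finite rank for all Chevalley generators. Then $\mathbf n_+=\sum_i\mathbb Ce_i+\sum_i[e_i,\mathbf n_+]$ is finite-dimensional, and so is $\mathbf n_-$. This contradicts $\dim\g(A)=\infty$.
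\qed

\subsection{Two limits of the theorem}
The first part of the next proposition is the familiar obstruction coming from the adjoint action. It shows that monoids cannot be replaced by groups in Theorem \ref{main}. The second part shows that infinite dimension alone is not a sufficient hypothesis.

\begin{Proposition}
(a) Let $\F$ be algebraically closed. Neither the Witt algebra nor the Virasoro algebra is the Lie algebra of an affine ind-group.

(b) Let $\mathbf q$ have the base $h,e_1,e_2$ with $[h,e_1]=e_1$, $[h,e_2]=e_1+e_2$, $[e_1,e_2]=0$. Let $\mathbf a$ be abelian of countably infinite dimension. Then $\mathbf q\oplus\mathbf a$ is not the Lie algebra of a polynomial monoid.
\end{Proposition}

\Proof To (a): An affine ind-group acts on its Lie algebra by automorphisms, and the differential of this action is $\ad$, see \cite{FK}. So the span of the $\ad$-locally finite elements is an ideal. Comparing highest and lowest degrees, this span is $\F L_0$ for the Witt algebra, where $L_0=t\frac{d}{dt}$. For the Virasoro algebra it is the sum of $\F L_0$ and the center. Neither is an ideal.

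To (b): Suppose that $M$ is such a monoid. In characteristic zero a formal group is determined by its Lie algebra, \cite{MM}. So the formal group of $M$ is the product of those of $\mathbf q$ and $\mathbf a$. Let $\phi$ be the projection to the first factor. Let $V$ be the subspace $\mathbf q$ of $M=Lie(M)$, and let $X\subseteq M$ be a finite-dimensional subspace containing $VV$. The restriction of $\phi$ to $V$ is a formal isomorphism. We get a formal map $\pi:=(\phi|_V)^{-1}\circ\phi$ from $X$ to $V$.

Let $T\subseteq X\times V$ be the closed subscheme of the pairs $(x,z)$ such that $xvz=zvx$ identically in $v\in V$. For infinitesimal $(x,z)$ this says that $\phi(z)^{-1}\phi(x)$ is central. Since $\mathbf q$ has trivial center, it says that $z=\pi(x)$. Hence $T\to X$ is \'etale at the origin, and $\pi$ is given by algebraic power series. So is the formal group law $v*v':=\pi(vv')$ on $V$.

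Differentiate $v*v'$ and $v'*v$ with respect to $v'$ at $0$. The quotient of the two matrices is $\mathrm{Ad}\,\phi(v)$, whose entries are therefore algebraic. For $v=sh$ we have $\mathrm{Ad}\,\phi(v)\,e_2=e^{a}(e_2+ae_1)$ with a power series $a=s+\cdots$. So $a$ and $f:=e^a$ are non-constant rational functions on a smooth projective curve, and $da=df/f$. This is impossible, because $da$ has a pole of order $\geq2$, while $df/f$ has only simple poles.
\qed

\end{document}
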